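# Long-Range Effective Interactions in Scalar Active Matter at Any Activity, Noise and Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective energy of a steady state is minus the logarithm of its probability density. For Active Model B+, numerical inference has found it short-ranged at weak activity and long-ranged in the micro-phase separated regime. Perturbation theory has since found power-law interactions at weak noise in the disordered phase. We prove that the exact effective energy of the lattice model in dimension $d\ge2$ is long-ranged for every non-zero activity, every noise strength and every density. It cannot be written, uniformly in the system size, as a sum of many-body potentials whose strength decays as $R^{-2-\eta}$ with their range $R$, for any $\eta>0$ and any polynomial growth in the field. On a periodic lattice of side $L$, it couples bonds about $L/4$ apart or more in almost every configuration. These distant couplings account for a strictly positive part of the entropy production. The proofs use the conservation law to transport locality from a given density to a large one, where the steady state can be controlled to all orders.

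## 1 Introduction

When detailed balance holds, the energy that generates the forces also gives the stationary weights, so local forces mean local interactions. Without detailed balance one can still define an effective energy $E$ through the stationary density $e^{-E}$, but its range has to be determined. Solvable boundary-driven systems show that it can be non-local [DLS02]. Conserved non-equilibrium dynamics have long been expected to produce power laws generically [GLMS90, GLS90, Gri91].

Active Model B+ (AMB+) [TNC18], a standard field theory of active phase separation, has become a test case. Brossollet, Lempereur, Mallat and Biroli [BLMB25] inferred its effective energy from simulations with the Wavelet Conditional Renormalization Group (WCRG). They found short-range interactions at weak activity, where phase separation is macroscopic. At strong activity they found longer-range interactions, together with micro-phase separation and substantial entropy production.

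The closest analytical result is due to De Luca, Cates and Nardini [DCN26]. Expanding in noise and nonlinearity deep in the disordered phase, they obtained a three-body kernel decaying as $r^{-2d-\beta}$, with $\beta=2$ for $d\ge2$ and $\beta=4$ for $d=1$. Their result holds order by order, and the resummation of the series is left open. They also argue that the unequal droplet and bubble tensions of low-noise nucleation theory [CN23] require non-locality at coexistence, without determining its form. Related perturbative results for mixtures appear in [MKKT26].

This paper treats the exact steady state, with no small parameter and no assumption on the phase. The first result is that the decay exponent of the interactions is at most 2 throughout the phase diagram. This includes the line $\lambda+\xi=0$, where the leading three-body kernel vanishes. It also includes $d=1$, where the decay is therefore generically slower than the first-order value $\beta=4$ suggests. The second result is a lower bound on the range in a finite system, which we relate to entropy production.

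## 2 Multi-scale Energy Models and Their Range

Let $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$, and let $\mathcal H_{L,m}$ be the set of real fields on $\mathbb T_L$ with spatial mean $m$. We regard them as periodic fields on $\mathbb Z^d$. We write $\tau_x$ for translations and $\partial_x=\partial/\partial\phi_x$.

A *multi-scale representation* of the effective energy is an identity

$$E(\phi)=\text{const}+\sum_{j\ge0}\ \sum_{x\in\mathbb T_L}V_j(\tau_x\phi),\qquad \phi\in\mathcal H_{L,m}, \tag{1}$$

where $V_j$ is any $C^4$ function of the field in a cube of side $\ell_j=2^j$. The potentials may contain interactions among any number of sites. They may depend on $L$, on $m$ and on the parameters of the dynamics.

Since the field is unbounded, we allow polynomial growth of an arbitrary degree $p\ge0$ and set

$$\|V\|_p=\sum_{n=1}^4\sum_{x_1,\dots,x_n}\sup_\phi\frac{|\partial_{x_1}\cdots\partial_{x_n}V(\phi)|}{(1+|\phi|_\infty)^p},\qquad \mathcal T(R)=\sum_{\ell_j>R}\|V_j\|_p . \tag{2}$$

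The tail $\mathcal T(R)$ is the total strength per site of the interactions of range larger than $R$. An $n$-body kernel decaying as $r^{-(n-1)d-\beta}$ has a tail of order $R^{-\beta}$, so its exponent is that of [DCN26].

At fixed $L$ one can put all of $E$ into a single potential with $\ell_j\ge L$, whose norm is finite for $p\ge12$ (Methods A.1). The question is which bounds can hold uniformly in $L$.

The WCRG ansatz of [BLMB25] is a special case. It consists of a quadratic form and of scalar potentials $v_j$, which act on local averages of the field at scale $\ell_j$ and are summed over a coarse lattice. Averaging over translations gives (1), with $v_j$ contributing a potential of range $O(\ell_j)$ and norm $O(\ell_j^{-d}\|v_j\|_p)$.

## 3 Active Model B+ on a Lattice

A bond $b=(x,i)$ joins $x$ to $x+e_i$. Let $\nabla_i$ be the forward difference, $\nabla_i^*$ its adjoint, and $M=\nabla^*\nabla=-\Delta$. The derivative $\partial_b=\partial_{x+e_i}-\partial_x$ moves mass along $b$ and is tangent to $\mathcal H_{L,m}$. The dynamics is

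$$\begin{gathered}d\phi=\nabla^*\big(J\,dt+\sqrt{2D}\,dW\big),\qquad J_b=-\partial_b\mathcal F+J^{\rm a}_b,\\ \mathcal F=\tfrac14\sum_x\phi_x^4+\tfrac12\,\phi\cdot A\phi ,\end{gathered} \tag{3}$$

with independent Brownian motions $W_b$ and noise strength $D>0$. The matrix $A$ is symmetric, translation invariant and of finite range. The usual choice is $A=-1-\Delta$.

The active current $J^{\rm a}$ is any finite-difference version of $-\lambda\nabla|\nabla\phi|^2+\xi(\nabla^2\phi)\nabla\phi$, in the following sense:

1. $J_b^{\rm a}$ is a translation-covariant quadratic form in differences of the field near $b$.
2. On plane waves with small wave vectors of size $k$, it agrees with the continuum expression up to $O(k^4)$.
3. It transforms as a vector under $x\to-x$.

With centred differences $\nabla^c$, an example is

$$J^{\rm a}_{(x,i)}=-\lambda\nabla_i|\nabla^c\phi|_x^2+\tfrac\xi2(\Delta\phi_x+\Delta\phi_{x+e_i})\nabla_i\phi_x .$$

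The stencils in $A$ and $J^{\rm a}$ may have any order. Time is continuous and the outer divergence is nearest-neighbour, so (3) is not the identical numerical scheme of [BLMB25].

We call the model *active* if $(\lambda,\xi)\ne(0,0)$ when $d\ge2$, and if $2\lambda\ne\xi$ when $d=1$. In one dimension the continuum active current vanishes for $2\lambda=\xi$.

On each $\mathcal H_{L,m}$ there is a unique steady state. We write its density as $e^{-E}$ and its averages as $\langle\cdot\rangle$. For $J^{\rm a}=0$ one has $E=\mathcal F/D+\text{const}$.

## 4 Long-range Interactions at Any Activity

The first main result bounds the tail of every representation from below.

**Theorem 1.** *Let the model be active, and fix $D>0$, $m\in\mathbb R$, $p\ge0$ and $B,\alpha,\eta>0$. There are $R_0$ and $\kappa=\kappa(d,\alpha)>0$, independent of $L$, such that every representation (1) with $\|V_j\|_p\le B\ell_j^{-\alpha}$ for all $j$ satisfies*

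$$\mathcal T(R)\ \ge\ R^{-2-\eta}\qquad\text{for all integers } R_0\le R\le L^\kappa. \tag{4}$$

*In particular, if $\alpha>2$, no such representation exists once $L$ is large.*

Thus either the potentials obey no uniform power-law bound at all, or their tail is at least $R^{-2-\eta}$ at every large scale. Finite-range and exponentially decaying interactions are excluded everywhere, including at coexistence and at criticality.

For a WCRG model in $d=2$, the exponent 2 exactly matches the volume factor $\ell_j^{-2}$. If such a model with a short-range quadratic part were exact, its potentials $v_j$ could not decay like any negative power of $\ell_j$ uniformly in $L$.

The proof is in Methods A.2–A.6. It rests on the following identity. Let $\mathcal L=\sum_b(J_b\partial_b+D\partial_b^2)$ be the generator. For a trial energy $U$, define the Fokker–Planck residual per site,

$$\begin{gathered}\mathcal R[U]=L^{-d}e^{U}\mathcal L^*e^{-U}=L^{-d}\sum_b r_b,\\ r_b=-\partial_bJ_b+J_b\,\partial_bU+D(\partial_bU)^2-D\,\partial_b^2U .\end{gathered} \tag{5}$$

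Then

$$\langle\mathcal R[U]\rangle=D\,I(U),\qquad I(U)=L^{-d}\sum_b\big\langle(\partial_bU-\partial_bE)^2\big\rangle . \tag{6}$$

This is a form of Hyvärinen's score-matching identity [Hyv05]. The argument has three steps.

**Changing the density.** A field of mean $m$ can be tiled with large regions of densities $\mu$ and $2m-\mu$, for any $\mu$. If the potentials decay, its residual is nearly the average of the residuals of the two kinds of tile. The total vanishes, and each kind has a non-negative mean by (6). Hence both means are small, and the same potentials describe the steady state at density $\mu$.

**Solving the dense regime.** For large $\mu$ the quartic term makes the field stiff, whatever $D$, $\lambda$ and $\xi$ are. We construct an expansion in $1/\mu$ with remainder bounds. Each order costs only a logarithm of the system size, so $\mu\approx R^\delta$ suffices for any $\delta>0$.

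**Isolating one non-local term.** At long wavelengths, with $\sum_a k_a=0$, the first active vertex is

$$\Gamma_3=-\frac{2(\lambda+\xi)}{D}\,\frac{\Pi_3}{\sum_a k_a^2},\qquad \Pi_3=k_1^2\,k_2\!\cdot\! k_3+k_2^2\,k_3\!\cdot\! k_1+k_3^2\,k_1\!\cdot\! k_2 . \tag{7}$$

This is the long-wavelength form of the kernel of [DCN26]. It vanishes if $\lambda+\xi=0$ or $d=1$. In those cases activity and the passive nonlinearity together produce

$$\begin{gathered}\Gamma_4=-\frac{16(2\lambda-\xi)}{3D\mu}\,\frac{\Pi_4}{\sum_a k_a^2},\\ \Pi_4=(k_1\!\cdot\! k_2)(k_3\!\cdot\! k_4)+(k_1\!\cdot\! k_3)(k_2\!\cdot\! k_4)+(k_1\!\cdot\! k_4)(k_2\!\cdot\! k_3).\end{gathered} \tag{8}$$

Both vertices are homogeneous of degree two and are not polynomials, which gives the tail $R^{-2}$. Our bounds on the next orders are much larger than $R^{-2}$. However, those orders carry different powers of $1/\mu$, so they cannot cancel this term for all $\mu\in[R^\delta,2R^\delta]$.

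## 5 Out of Equilibrium Probes and Length-scales

The second main result concerns a single finite system and its typical configurations. It involves no norm and no choice of representation.

For $b=(x,i)$, let $\Lambda_\rho(b)=\{y:|y-x|_\infty\le\rho\}$. Choose $\rho_0\ge1$ such that $J_b$ and $\partial_b\mathcal F$ depend only on the field in $\Lambda_{\rho_0}(b)$. For the example above, $\rho_0=2$.

**Theorem 2.** *Let $d\ge2$, $(\lambda,\xi)\ne(0,0)$, $D>0$ and $m\in\mathbb R$. Let $\rho$ be an integer with $\rho_0\le\rho\le(L-3)/4$. There are bonds $b$ and $b'$, with both ends of $b'$ outside $\Lambda_\rho(b)$, such that*

$$\partial_b\partial_{b'}E(\phi)\ne0\quad\text{for almost every }\phi\in\mathcal H_{L,m}.$$

The proof is in Methods A.7. For $L=128$, $D=0.45$ and $m=0.6$, the values used in [BLMB25], it gives couplings over more than 31 lattice spacings. This holds at $(\lambda,\xi)=(-0.5,1)$, classified there as effectively passive, as well as at $(1,4)$.

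These couplings are tied to dissipation. Write $s_b=\partial_bE$. The entropy production per site, for trajectories that record the field and the bond currents, is [Sei12]

$$\sigma=\frac1{DL^d}\sum_b\big\langle(J_b+Ds_b)^2\big\rangle . \tag{9}$$

Let $\bar s_b$ be the conditional mean of $s_b$ given the field in $\Lambda_\rho(b)$. It is the best estimate of $s_b$ from that window, and its error is

$$\mathcal E_\rho=L^{-d}\sum_b\langle(s_b-\bar s_b)^2\rangle .$$

Let $\sigma_\rho$ denote (9) with $s_b$ replaced by $\bar s_b$. Let $\sigma[U]$ denote (9) with $s_b$ replaced by $\partial_bU$, for a model energy $U$ with polynomially bounded derivatives.

**Corollary 3.** *Under the assumptions of Theorem 2, $\mathcal E_\rho>0$ and*

$$\sigma=\sigma_\rho+D\,\mathcal E_\rho . \tag{10}$$

*If each $\partial_bU$ depends only on the field in $\Lambda_\rho(b)$, then $\sigma[U]\ge\sigma+D\mathcal E_\rho$.*

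*Proof.* If $\mathcal E_\rho=0$, then by continuity each $s_b$ is a function of its window, contradicting Theorem 2.

The variable $s_b-\bar s_b$ is orthogonal to all functions of the window, including $J_b+D\bar s_b$. This gives (10).

For $H=U-E$, integration by parts gives $\sum_b\langle(J_b+Ds_b)\partial_bH\rangle=\langle\mathcal LH\rangle=0$. Hence $\sigma[U]=\sigma+DI(U)$. Finally $I(U)\ge\mathcal E_\rho$, since $\bar s_b$ is the best estimate from the window. ∎

Orthogonal decompositions of this kind are standard; see [DSI22] and, for marginal scores, [BD26]. The new information is strict positivity: every such local energy model overestimates $\sigma$, and the marginal on a window underestimates it.

Equation (10) also gives $\mathcal E_\rho\le\sigma/D$. Where dissipation is weak, the long-range part of the energy gradient must be weak on typical samples. This agrees with the trend seen in [BLMB25], although their entropy production is computed from the field alone.

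## 6 Discussion

In lattice AMB+ with $d\ge2$, long-range effective interactions are present whenever $(\lambda,\xi)\neq(0,0)$. Their presence therefore cannot be what distinguishes micro-phase separation from bulk phase separation. The change observed in [BLMB25] should be read as a change in the amplitude and shape of the interactions at the bubble scale. Their measurements are compatible with our theorems, since a weak tail can lie below the estimation error.

The results have definite limits. Theorem 1 is a lower bound. Its exponent equals that of the leading perturbative kernel for $d\ge2$, but we do not prove a matching upper bound. The fields that witness (4) have amplitude of order $R^\delta$, with $\delta$ arbitrarily small, and are rare at density $m$. Theorem 2 concerns typical fields, but does not give the size of the couplings. The decay of $\mathcal E_\rho$ at fixed parameters remains open, as does the continuum limit.

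The change of density uses only local dynamics, a conservation law and the positivity in (6). It may therefore apply to other conserved models that are tractable in some range of densities.

## A Methods

### A.1 The steady state

**Existence and regularity.** Fix $L$ and $m$. The diffusion (3) is non-degenerate on $\mathcal H_{L,m}$. The function $\mathcal V=(\phi-m)\cdot M^{-1}(\phi-m)$ satisfies $\mathcal L\mathcal V\le C-c|\phi|^4$, because the cubic drift contributes $-2\sum_x\phi_x^4$ and all other terms have degree at most three. Using $\mathcal V$ and its powers as Lyapunov functions gives a unique steady state with all moments finite [Kha12]. By uniqueness it is translation invariant. Its density solves an elliptic equation with polynomial coefficients, so it is positive and real analytic [GT01, MN57].

Rescale the ball of radius $(1+|\phi|)^{-3}$ around $\phi$ to unit size. The coefficients of the rescaled equation and their derivatives are bounded uniformly in $\phi$. The Harnack and Schauder estimates [GT01] then give

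$$|\partial^nE|\le C_{n,L}(1+|\phi|)^{3n},\qquad n\ge1 .$$

Consequently $\langle\mathcal LH\rangle=0$ and $\langle\partial_bH\rangle=\langle H\,\partial_bE\rangle$ whenever $H$ and the derivatives involved grow at most polynomially.

**Proof of (6).** Put $H=U-E$. Since $\mathcal R[E]=0$,

$$L^d\mathcal R[U]=\sum_b\Big[J_b\partial_bH+2D\,\partial_bE\,\partial_bH-D\partial_b^2H+D(\partial_bH)^2\Big].$$

The first three terms average to $\langle\mathcal LH\rangle=0$.

**The active drift is a double divergence.** The total current $\sum_xJ^{\rm a}_{(x,i)}$ is a combination of the sums $\sum_x\phi_x\phi_{x+y}$, so it is even under inversion. Property 3 makes it odd, so it vanishes. Thus $J^{\rm a}_{(x,i)}$ is a combination of differences between a monomial and its translates. Each such difference is a lattice divergence. Hence

$$Q:=\nabla^*J^{\rm a}=\sum_{i,i'}\nabla_i^*\nabla_{i'}^*\Sigma_{ii'}, \tag{11}$$

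with $\Sigma_{ii'}$ local and quadratic.

### A.2 The dense regime: moments

Fix $0<\delta<1/5$ and an integer $K\ge2$. In A.2–A.5 we work on $\mathcal H_{\ell,\mu}$ with

$$\ell=R^K,\qquad N=\ell^d,\qquad R^\delta/2\le|\mu|\le3R^\delta,$$

and $R$ large. Constants $C,c>0$ may depend on all fixed parameters, and on the orders of moments and expansions. They do not depend on $R$ or $\mu$.

**Rescaling.** Set $\epsilon=1/\mu$, $\gamma=\sqrt{D/3}$ and $\phi=\mu+\gamma\epsilon\chi$. Measure time in units of $\epsilon^2/3$. Then $\chi$ has zero sum and

$$\begin{gathered}d\chi=\Big[-M\partial F+\tfrac\gamma3\epsilon^3Q(\chi)\Big]dt+\sqrt2\,\nabla^*dW,\\ F=\tfrac12\sum_x\chi_x^2+\epsilon^2\Big(\tfrac\gamma3\sum_x\chi_x^3+\tfrac16\chi\cdot A\chi\Big)+\tfrac{\gamma^2}{12}\epsilon^4\sum_x\chi_x^4 .\end{gathered} \tag{12}$$

By (11), the drift has the form $\Delta\chi+\nabla^*\nabla^*S(\chi)$, with direction indices summed. Here $S=\sum_{n=2}^4\epsilon^nS^{(n)}$, and $S^{(n)}$ is a local polynomial of degree at most $1+n/2$.

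**Heat kernel.** The kernel $\mathsf p_t$ of $e^{t\Delta}$ obeys the standard bound $|\nabla\mathsf p_t|_1\le C(1+t)^{-1/2}$. The semigroup property gives $|\nabla\nabla\mathsf p_t|_1\le C/(1+t)$. For $t\ge\ell^2$, Cauchy–Schwarz and Parseval give the better bound $C\ell^{-2}e^{-ct/\ell^2}$. Thus

$$\int_0^\infty|\nabla\nabla\mathsf p_t|_1\,dt\le C\log\ell . \tag{13}$$

For a polynomial $P$ in the field, let $[P]$ be the sum of the absolute values of its coefficients.

**Lemma 4.** *In the steady state, for every $q<\infty$,*

$$\|\chi_x\|_{L^q}\le C,\qquad \big\|1+|\phi|_\infty\big\|_{L^q}\le CR^\delta .$$

*For every $z>0$ there is a random field $u$, polynomial in $\epsilon$ with degree bounded independently of $R$, such that*

$$|\langle P\rangle-\mathbb E P(u)|\le C[P]R^{-z}$$

*for all polynomials $P$ of any fixed degree.*

*Proof.* Let $u^0$ be the stationary solution of (12) at $\epsilon=0$. It is Gaussian, with single-site variance at most one. Define the stationary processes

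$$u^{n+1}_t=u^0_t+\int_0^\infty e^{s\Delta}\nabla^*\nabla^*S(u^n_{t-s})\,ds .$$

Each is a polynomial in $\epsilon$, with degree bounded in terms of $n$. By (13), Minkowski's and Hölder's inequalities, and induction,

$$\|u^n_x\|_{L^q}\le C,\qquad\|u_x^{n+1}-u_x^n\|_{L^q}\le C(\epsilon^2\log\ell)^{n+1}\le CR^{-n\delta}.$$

Put $u=u^{n+1}$ and $e=S(u^{n+1})-S(u^n)$, so that $\|e_x\|_{L^q}\le CR^{-n\delta}$.

Start $\chi$ in its steady state and drive it with the same noise as $u$. As in the Da Prato–Debussche method [DD03], the difference $w=\chi-u$ solves an equation without noise:

$$\dot w=\Delta w+\nabla^*\nabla^*\big(S(u+w)-S(u)+e\big).$$

The on-site force $\Phi(y)=y+\gamma\epsilon^2y^2+\gamma^2\epsilon^4y^3/3$ satisfies

$$w_x\big(\Phi(u_x+w_x)-\Phi(u_x)\big)=w_x^2\big(a^2+aa'+\tfrac13a'^2\big)\ge\tfrac1{16}w_x^2(a^2+a'^2),$$

where $a=1+\gamma\epsilon^2u_x$ and $a'=\gamma\epsilon^2w_x$. Also $M^{-1}\nabla_i^*\nabla_{i'}^*$ has Euclidean operator norm at most one. Therefore $X=w\cdot M^{-1}w$ obeys

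$$\begin{aligned}\tfrac12\dot X\le{}&-\tfrac1{16}\sum_x\big[(1+\gamma\epsilon^2u_x)^2w_x^2+\gamma^2\epsilon^4w_x^4\big]\\&+C|w|_2\big(\epsilon^2|w|_2+|\epsilon|^3|u|_\infty|w|_2+|\epsilon|^3|w|_4^2+|e|_2\big).\end{aligned}$$

Use $|\epsilon|^3|w|_2|w|_4^2\le|\epsilon|(|w|_2^2+\epsilon^4|w|_4^4)$. If $|u|_\infty\le1/|\epsilon|$, the first line absorbs the second up to $C|e|_2^2$. Otherwise, keep the quartic term and use $|w|_4^4\ge|w|_2^4/N$ with Young's inequality. In both cases

$$\dot X\le-c|w|_2^2+Y,\qquad Y=C|e|_2^2+CN\epsilon^{-4}|u|_\infty^2\,\mathbf 1_{\{|u|_\infty>1/|\epsilon|\}} .$$

The process $Y$ is stationary. All moments of $u_x$ are bounded, so by Markov's inequality the second term of $Y$ is smaller in $L^q$ than any power of $1/R$.

Since $c\ell^{-2}X\le|w|_2^2\le4dX$, Gronwall's and Minkowski's inequalities give

$$\limsup_{t\to\infty}\big\||w_t|_2^2\big\|_{L^q}\le C\ell^2NR^{-2n\delta}.$$

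For $n$ large, independently of $q$, this is at most $CR^{-2z}$. The laws of $\chi_t$ and $u_t$ do not depend on $t$. The bound on $\chi_x$ follows, and Hölder's inequality gives the claim on $P$. Finally, $\||\chi|_\infty\|_{L^q}\le CN^{1/q}\le CR^\delta$ for all large $q$, which gives the bound on $\phi$. ∎

In particular, $\|P\|_{L^q}\le C[P]$ for polynomials in $\chi$ of fixed degree.

### A.3 The dense regime: expansion of the energy

**Lemma 5.** *There are translation-invariant polynomials $E_n$, $n\geq2$, independent of $\epsilon$, with*

$$\deg E_n\le2+n/2,\qquad [E_n]\le C_nN(\log\ell)^n,$$

*such that $\frac12|\chi|_2^2+\sum_n\epsilon^nE_n$ has zero residual for (12) as a formal power series. For every $z$, a truncation $\tilde E$ at a sufficiently high fixed order satisfies $I(\tilde E)\le CR^{-z}$ and $[\partial_x\tilde E]\le C$, with derivatives taken in $\chi$.*

*Proof.* We work with polynomials on all of $\mathbb R^N$, and use three elementary facts:

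- $[PP']\le[P][P']$.
- $\sum_x[\partial_xP]\le(\deg P)[P]$. For translation-invariant $P$, this gives $[\partial_xP]\le(\deg P)[P]/N$.
- Composing $P$ with the stochastic matrix $e^{t\Delta}$ does not increase $[P]$.

First construct the Laplace transform of the density, as a formal series

$$Z(h)=e^{|h|_2^2/2+\Psi(h)},\qquad \Psi=\sum_{n\ge2}\epsilon^n\Psi_n .$$

Stationarity, tested on $e^{h\cdot\chi}$, reads

$$Mh\cdot\partial_h\Psi=\sum_x(\nabla\nabla h)_x\,\Theta_x(h),\qquad\Theta_x=Z^{-1}S_x(\partial_h)Z .$$

The order-$n$ coefficient $\Theta_x^{(n)}$ is a polynomial in $h$ near $x$ and in derivatives of earlier $\Psi_{n'}$ at sites near $x$. In each of its terms the orders $n'$ add up to at most $n-2$. By induction, $\deg\Theta_x^{(n)}\le1+n/2$ and $[\Theta_x^{(n)}]\le C(\log\ell)^{n-2}$.

With $h_t=e^{t\Delta}h$, the equation at order $n$ is solved by

$$\Psi_n(h)=\int_0^\infty\sum_x(\nabla\nabla h_t)_x\,\Theta_x^{(n)}(h_t)\,dt .$$

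By (13), $[\Psi_n]\le CN(\log\ell)^n$, and $\deg\Psi_n\le2+n/2$. This closes the induction.

Next invert the transform. Let $\mathcal D=\sum_x\partial_x^2$. For a polynomial $P$, the product of the standard Gaussian density and $e^{-\mathcal D/2}P$ has Laplace transform $e^{|h|_2^2/2}P(h)$. We can therefore take $E_n=-\Psi_n(1)$, where

$$\Psi(t)=\log\big(e^{-t\mathcal D/2}e^\Psi\big).$$

This series obeys the Polchinski-type equation [Pol84]

$$\partial_t\Psi_n(t)=-\tfrac12\mathcal D\Psi_n(t)-\tfrac12\sum_{n'+n''=n}\sum_x\partial_x\Psi_{n'}(t)\,\partial_x\Psi_{n''}(t).$$

By induction, the last sum has degree at most $2+n/2$ and coefficient norm at most $CN(\log\ell)^n$. Moreover $[\mathcal DP]\le(\deg P)^2[P]$. Integrating over $0\le t\le1$ gives the bounds on $E_n$, and hence on $\partial_x\tilde E$.

Truncate at order $n_0$. The residual per site then contains only orders above $n_0$, so

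$$[\mathcal R[\tilde E]]\le C(|\epsilon|\log\ell)^{n_0+1}.$$

Restrict to zero-sum fields. Identity (6), applied to (12), and Lemma 4 give the bound on $I(\tilde E)$. ∎

### A.4 The first non-local coefficient

Set $\nu=3$ if $d\ge2$ and $\lambda+\xi\ne0$, and $\nu=4$ otherwise. For an active model with $\nu=4$ one has $2\lambda\ne\xi$. We identify $E_{2\nu-3}$ by a hierarchy of the type used in [BGN16, DCN26].

**Vertices.** Write the formal energy as $F+G$, with $G=\sum_{n\ge2}\epsilon^nG_n$. Stationarity becomes

$$M\partial(F+G)\cdot\partial G-\operatorname{tr}(M\partial^2G)+\tfrac\gamma3\epsilon^3\big(Q\cdot\partial(F+G)-\operatorname{div}Q\big)=0 .$$

At order 2, $G_2$ is annihilated by the Gaussian generator. Its Gaussian Dirichlet form therefore vanishes, and it depends only on $\sum_x\chi_x$. The same then holds for $G_4$.

Since $F$ is even in $\epsilon$, we have $E_3=G_3$ and $E_5=G_5$. Let $\bar G_3$ be the cubic part of $G_3$ and $\bar G_5$ the quartic part of $G_5$. Orders 3 and 5 give

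$$\begin{aligned}M\chi\cdot\partial\bar G_3&=-\tfrac\gamma3\,\chi\cdot Q,\\ M\chi\cdot\partial\bar G_5&=-\tfrac{\gamma^2}3\,\chi^2\cdot Q-\gamma\,M\chi^2\cdot\partial\bar G_3 .\end{aligned} \tag{14}$$

Define the symbol of a translation-invariant form of degree $n$ as $N^{-1}$ times its $n$-th derivative along plane waves $e^{ik_a\cdot x}$ of zero total wave vector. The operator $M\chi\cdot\partial$ multiplies the symbol by $\sum_a\omega(k_a)$, where $\omega(k)=4\sum_i\sin^2(k^i/2)$.

In the continuum, integration by parts gives

$$\begin{aligned}\int\chi\,Q&=(\lambda+\xi)\int|\nabla\chi|^2\nabla^2\chi,\\ \int\chi^2Q&=2(\lambda+\xi)\int\chi|\nabla\chi|^2\nabla^2\chi+2\lambda\int|\nabla\chi|^4 .\end{aligned}$$

By property 2, the lattice symbols agree with these up to $O(k^5)$. The first form has symbol $2(\lambda+\xi)\Pi_3$. Thus the symbol of $\bar G_3$ is

$$\hat G_3=-\tfrac{2\gamma}3(\lambda+\xi)\frac{\Pi_3}{\sum_ak_a^2}+O(k^3). \tag{15}$$

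Suppose now that $\nu=4$. Then $\hat G_3=O(k^3)$, since either $\lambda+\xi=0$, or $d=1$ and $\Pi_3=k_1k_2k_3\sum_ak_a=0$. The last term of (14) has a symbol made of terms $\omega(k_1+k_2)\hat G_3(k_1+k_2,k_3,k_4)=O(k^5)$. In both cases $\int\chi^2Q=\frac23(2\lambda-\xi)\int|\nabla\chi|^4$, and $\int|\nabla\chi|^4$ has symbol $8\Pi_4$. Hence

$$\hat G_5=-\tfrac{16\gamma^2}9(2\lambda-\xi)\frac{\Pi_4}{\sum_ak_a^2}+O(k^3). \tag{16}$$

These estimates are uniform in $\ell$, and the symbols are bounded away from the origin. The value at the point where all $k_a=0$ plays no role for zero-sum fields. Undoing the rescaling gives (7) and (8).

**Test fields.** Write $\partial_f=\sum_xf(x)\partial_x$.

**Lemma 6.** *There are zero-sum fields $f_1,\dots,f_\nu$ on $\mathbb T_\ell$ with the following properties.*

- *Each is bounded by $C$ and supported in a cube of side $CR$.*
- *Each $\partial_{f_a}$ is a combination of the $\partial_b$ with coefficients of total absolute value at most $CR^{d+1}$.*
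- *The supports of $f_1$ and $f_2$ are at sup-distance more than $R$.*
- *The constant $\partial_{f_1}\cdots\partial_{f_\nu}E_{2\nu-3}$ has modulus at least $cR^{d-2}$.*

*Proof.* Let $\mathbf e=e_1+\dots+e_d$. For real $g_a\in C_c^\infty(\mathbb R^d)$, put

$$f_a(x)=R\big[g_a((x+\mathbf e)/R)-g_a(x/R)\big].$$

These fields have zero sum and the first two properties.

Write $\partial_{f_1}\cdots\partial_{f_\nu}E_{2\nu-3}$ as a Fourier sum and rescale the wave vectors by $R$. The mesh $2\pi R/\ell$ tends to zero. The functions $R^{-d}\hat f_a(k/R)$ converge locally uniformly to $i(\mathbf e\cdot k)\hat g_a(k)$. On the rescaled Brillouin zone they decay faster than any power, uniformly in $R$. By (15) or (16) and dominated convergence, $R^{2-d}\partial_{f_1}\cdots\partial_{f_\nu}E_{2\nu-3}$ tends to a non-zero multiple of

$$\int_{\sum_ak_a=0}\frac{\Pi_\nu(k)\prod_a(\mathbf e\cdot k_a)}{\sum_ak_a^2}\ \prod_a\hat g_a(k_a). \tag{17}$$

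Suppose (17) vanished whenever $g_1$ and $g_2$ have disjoint supports. By symmetry, its distribution kernel would be supported on $x_1=\dots=x_\nu$. In relative coordinates it would be a finite combination of derivatives of a delta function, so the fraction in (17) would be a polynomial. Its numerator would then vanish at every complex point with $\sum_ak_a=0$ and $\sum_ak_a\cdot k_a=0$. The following points show that it does not:

- For $\nu=3$, take $(k_1,k_2,k_3)=(e_1,\,ie_2,\,-e_1-ie_2)$, where $\Pi_3=2$.
- For $\nu=4$, take $(k_1,\dots,k_4)=(e_1,\,-e_1,\,ie_1,\,-ie_1)$, where $\Pi_4=-3$.

At both points every $\mathbf e\cdot k_a$ is non-zero. So (17) is non-zero for some $g_a$ such that $g_1$ and $g_2$ have disjoint supports. By homogeneity we may dilate all the $g_a$ until these supports are at sup-distance at least 2. ∎

### A.5 A test of locality

Write $\partial_a=\partial_{f_a}$.

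**Proposition 7.** *Fix $p\ge0$. For every large $R$ there is a density $\mu\in[R^\delta,2R^\delta]$ with the following property. Let $U$ be a translation-invariant $C^4$ function on $\mathcal H_{\ell,\mu}$ with polynomially bounded derivatives. Suppose that, with derivatives taken in $\phi$,*

$$I(U)\le R^{-8d-6},\qquad|\partial_a\cdots\partial_\nu U|\le R^{d+2}(1+|\phi|_\infty)^p\quad(1\le a\le\nu).$$

*Then $|\langle\partial_1\cdots\partial_\nu U\rangle|\ge cR^{d-2-\delta}$.*

*Proof.* We use derivatives in $\chi$. Each equals $\gamma\epsilon\le1$ times a derivative in $\phi$, so the hypotheses remain true. Take $u$ and $\tilde E$ from Lemmas 4 and 5 with $z=10(d+p+1)$.

*Choice of density.* The function

$$T(\epsilon)=\mathbb E\,(\partial_1\cdots\partial_\nu\tilde E)(u)$$

is a polynomial in $\epsilon$, with degree bounded independently of $R$.

The operator $\partial_1\cdots\partial_\nu$ annihilates every term of $\tilde E$ of order below $2\nu-3$. Indeed, each such term has a fixed finite range, or depends only on the total mass, or has degree below $\nu$. The coefficient of $\epsilon^{2\nu-3}$ in $T$ is therefore the constant of Lemma 6.

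On polynomials of bounded degree, the maximum over $[1/2,1]$ is a norm, so it controls every coefficient. Apply this to $y\mapsto T(yR^{-\delta})$. There is $\epsilon\in[R^{-\delta}/2,R^{-\delta}]$ with

$$|T(\epsilon)|\ge c\,\epsilon^{2\nu-3}R^{d-2}. \tag{18}$$

Set $\mu=1/\epsilon$. By Lemma 4, $\langle\partial_1\cdots\partial_\nu\tilde E\rangle=T(\epsilon)+O(R^{d-z})$.

*Comparison with $U$.* Let $H=U-\tilde E$. Define polynomials by $P_0=1$ and

$$P_a=P_{a-1}\,\partial_a\tilde E-\partial_aP_{a-1},$$

so that $[P_a]\le CR^{ad}$. For $a<\nu$, integration by parts gives

$$\langle P_{a-1}\,\partial_a\cdots\partial_\nu H\rangle=\langle P_a\,\partial_{a+1}\cdots\partial_\nu H\rangle+\big\langle P_{a-1}\,\partial_a(E-\tilde E)\;\partial_{a+1}\cdots\partial_\nu H\big\rangle .$$

By translation invariance and Lemma 6,

$$\|\partial_a(E-\tilde E)\|_{L^2}\le CR^{d+1-z/2},\qquad\|\partial_\nu H\|_{L^2}\le CR^{d+1}R^{-4d-3}.$$

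By Hölder's inequality and Lemma 4, the last term in the integration by parts is at most $CR^{2d}R^{d+1-z/2}R^{d+2+p}\le CR^{-2}$. After $\nu-1$ steps we are left with

$$|\langle P_{\nu-1}\,\partial_\nu H\rangle|\le CR^{3d}R^{-3d-2}=CR^{-2}.$$

Thus $\langle\partial_1\cdots\partial_\nu U\rangle=T(\epsilon)+O(R^{-2})$. Since $5\delta<1\le d$, the error is negligible compared with (18). Dividing by $(\gamma\epsilon)^\nu$ returns to derivatives in $\phi$, and gives the lower bound $c\,\epsilon^{\nu-3}R^{d-2}\ge c'R^{d-2-\delta}$. ∎

### A.6 Proof of Theorem 1

For (4) we may assume $\alpha\le1$. Choose $\delta>0$ with $(2p+6)\delta\le1$ and $(p+1)\delta<\eta$. Set

$$K=\lceil16(d+1)/\alpha\rceil,\qquad\kappa=1/(2K),\qquad\ell=R^K,$$

so that $L\ge\ell^2$. Take $\mu$ from Proposition 7. Constants below are also independent of $L$ and of the representation.

Normalize $V_j(0)=0$, and define

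$$U=\sum_j\sum_{x\in\mathbb T_\ell}V_j\circ\tau_x$$

on $\ell$-periodic fields of any mean. On any torus, definition (2) gives, for $n\le4$ and arbitrary fields $g_1,\dots,g_n$,

$$\Big|\partial_{g_1}\cdots\partial_{g_n}\sum_xV_j(\tau_x\phi)\Big|\le|g_1|_1\,|g_2|_\infty\cdots|g_n|_\infty\,\|V_j\|_p\,(1+|\phi|_\infty)^p. \tag{19}$$

**Truncating the residual.** Let $r_b^<$ be the expression (5) computed with only the potentials of range $\ell_j\le\sqrt\ell$. On both $\mathbb T_L$ and $\mathbb T_\ell$, it is the same function of the field within distance $C\sqrt\ell$ of $b$. By (19), on either torus,

$$|r_b^<|\le C(1+|\phi|_\infty)^{2p+3},\qquad|r_b-r_b^<|\le C\ell^{-\alpha/2}(1+|\phi|_\infty)^{2p+3}.$$

**Tiling.** Place an even number of disjoint cubes of side $\ell$ in $\mathbb T_L$, covering all but a fraction $O(\ell/L)$ of the sites. Take any $\psi\in\mathcal H_{\ell,\mu}$ and $\psi'\in\mathcal H_{\ell,2m-\mu}$. Copy $\psi$ into half of the cubes and $\psi'$ into the others, and put the value $m$ elsewhere. The resulting field lies in $\mathcal H_{L,m}$, where (1) is exact. So $\sum_br_b=0$ for this field.

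Apart from a fraction $O(\ell^{-1/2})$ of the bonds, $r_b^<$ depends only on the field inside one cube. It then equals the corresponding term for $\psi$ or $\psi'$ on $\mathbb T_\ell$. Consequently

$$\big|\mathcal R[U](\psi)+\mathcal R[U](\psi')\big|\le C\ell^{-\alpha/2}\big(1+|\psi|_\infty+|\psi'|_\infty\big)^{2p+3}.$$

Average $\psi$ and $\psi'$ over their respective steady states on $\mathbb T_\ell$. Lemma 4 applies at both densities. Indicating the density by a subscript, (6) gives

$$I_\mu(U)+I_{2m-\mu}(U)\le C\ell^{-\alpha/2}R^{(2p+3)\delta}\le CR^{-8d-7}.$$

Both terms are non-negative, so $I_\mu(U)\le R^{-8d-6}$ for large $R$.

**Applying the test.** The other hypothesis of Proposition 7 follows from (19), since $|f_a|_1\le CR^d$. A potential with $\ell_j\le R$ cannot involve the supports of both $f_1$ and $f_2$, so it does not contribute to $\partial_1\cdots\partial_\nu U$. Proposition 7, (19) and Lemma 4 now give

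$$cR^{d-2-\delta}\le|\langle\partial_1\cdots\partial_\nu U\rangle|\le CR^{d+p\delta}\,\mathcal T(R).$$

Since $(p+1)\delta<\eta$, this proves (4).

If the assumed bound holds with $\alpha>2$, then $\mathcal T(R)\le CR^{-\alpha}$. For large $L$ this contradicts (4) with $\eta<\alpha-2$. ∎

### A.7 Proof of Theorem 2

The proof transfers local stationarity conditions between tori. Fredes and Marckert [FM17] obtained such transfers for invariant Markov laws of discrete particle systems.

Since $E$ is real analytic, each $\partial_b\partial_{b'}E$ is either identically zero or non-zero almost everywhere. Suppose it is identically zero for all pairs as in the theorem.

The complement of $\Lambda_\rho(b)$ is connected, so its bonds generate all mass-preserving changes of the field outside the window. Hence $s_b=\partial_bE$ depends only on the field in the window. That field can take arbitrary values, because the outside sites can restore the mean. We obtain translation-covariant smooth local functions $s_b$, with polynomially bounded derivatives by A.1. They make sense on $\mathbb Z^d$ and on every larger torus, at any density. Define $r_b$ by (5), with $s_b$ in place of $\partial_bU$.

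**Local identities.** On $\mathcal H_{L,m}$ the following hold:

- (a) $\partial_bs_{b'}=\partial_{b'}s_b$.
- (b) The oriented sum of $s_b$ around each plaquette is zero.
- (c) $\partial_b\sum_{b'}r_{b'}=0$.

Each non-trivial instance involves only the field in a cube of side $4\rho+2<L$, where the field is unconstrained. So (a)–(c) hold identically on $\mathbb Z^d$, and on $\mathbb T_\ell$ for all $\ell\ge L$.

**An energy on the larger torus.** Let $\mathcal C$ be a straight loop winding around $\mathbb T_\ell$, and let $h=\sum_{b\in\mathcal C}s_b$. By (a),

$$\partial_{b'}h=\sum_{b\in\mathcal C}\partial_bs_{b'}=0,$$

because $\sum_{b\in\mathcal C}\partial_b=0$. Thus all $\partial_xh$ are equal. They vanish for $x$ far from $\mathcal C$, and such sites exist since $d\ge2$. So $h$ is constant.

At the uniform field $m$ we have $h=\ell\,s_b(m)$. This is zero, because on $\mathbb T_L$ the corresponding sum $L\,s_b(m)$ telescopes. Together with (b), this shows that $s$ has zero circulation around every lattice loop. It therefore defines a one-form on each $\mathcal H_{\ell,\mu}$, which is closed by (a). Hence $s_b=\partial_bU$ for some function $U$ on $\mathcal H_{\ell,\mu}$.

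**This energy is exact.** By (c), the local function $\partial_x\sum_{b'}r_{b'}$ on $\mathbb Z^d$ is the same for every $x$. For distant sites these functions depend on disjoint sets of variables, so they equal a constant $c_1$. The residual per site vanishes at the uniform field $m$. Therefore

$$\mathcal R[U]=c_1(\mu-m)\quad\text{on }\mathcal H_{\ell,\mu}.$$

By (6) this is non-negative for every real $\mu$, which forces $c_1=0$. Thus $I(U)=0$, and $U$ is the effective energy up to a constant, for every $\ell\ge L$ and every $\mu$.

**Contradiction.** Apply Proposition 7 with $K=2$, $\delta=1/6$, $p=12$ and $R$ large. By Lemma 6, $\partial_\nu U$ is a combination of the fixed local functions $s_b$, with total weight at most $CR^{d+1}$. So the derivative bounds hold. The supports of $f_1$ and $f_2$ are too far apart to meet the same window, so $\partial_1\cdots\partial_\nu U=0$. This contradicts the proposition. ∎

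## Data and Code Availability

The results are analytical. No data or code were used.

## References

[BD26] M. Baiesi and I. Di Terlizzi. CYNAR: a trajectory-based estimator of entropy production. arXiv:2609.39654 (2026).

[BGN16] F. Bouchet, K. Gawędzki and C. Nardini. Perturbative calculation of quasi-potential in non-equilibrium diffusions: a mean-field example. *J. Stat. Phys.* 163, 1157 (2016).

[BLMB25] A. Brossollet, E. Lempereur, S. Mallat and G. Biroli. Effective energy, interactions and out of equilibrium nature of scalar active matter. *Commun. Phys.* 8, 499 (2025). arXiv:2412.15175.

[CN23] M. E. Cates and C. Nardini. Classical nucleation theory for active fluid phase separation. *Phys. Rev. Lett.* 130, 098203 (2023).

[DCN26] F. De Luca, M. E. Cates and C. Nardini. Generic nonlocal statistics of the stationary measure in conserved active systems. arXiv:2606.14483 (2026).

[DD03] G. Da Prato and A. Debussche. Strong solutions to the stochastic quantization equations. *Ann. Probab.* 31, 1900 (2003).

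[DLS02] B. Derrida, J. L. Lebowitz and E. R. Speer. Large deviation of the density profile in the steady state of the open symmetric simple exclusion process. *J. Stat. Phys.* 107, 599 (2002).

[DSI22] A. Dechant, S.-i. Sasa and S. Ito. Geometric decomposition of entropy production in out-of-equilibrium systems. *Phys. Rev. Research* 4, L012034 (2022).

[FM17] L. Fredes and J.-F. Marckert. Invariant measures of discrete interacting particle systems: algebraic aspects. arXiv:1711.07713 (2017).

[GLMS90] P. L. Garrido, J. L. Lebowitz, C. Maes and H. Spohn. Long-range correlations for conservative dynamics. *Phys. Rev. A* 42, 1954 (1990).

[GLS90] G. Grinstein, D.-H. Lee and S. Sachdev. Conservation laws, anisotropy, and "self-organized criticality" in noisy nonequilibrium systems. *Phys. Rev. Lett.* 64, 1927 (1990).

[Gri91] G. Grinstein. Generic scale invariance in classical nonequilibrium systems. *J. Appl. Phys.* 69, 5441 (1991).

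[GT01] D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*. Springer (2001).

[Hyv05] A. Hyvärinen. Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* 6, 695 (2005).

[Kha12] R. Khasminskii. *Stochastic Stability of Differential Equations*, 2nd ed. Springer (2012).

[MKKT26] J. Metzger, Y. Kafri, M. Kardar and J. Tailleur. Generic long-range correlations in conserved nonequilibrium mixtures. arXiv:2606.14651 (2026).

[MN57] C. B. Morrey and L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. *Comm. Pure Appl. Math.* 10, 271 (1957).

[Pol84] J. Polchinski. Renormalization and effective Lagrangians. *Nucl. Phys. B* 231, 269 (1984).

[Sei12] U. Seifert. Stochastic thermodynamics, fluctuation theorems and molecular machines. *Rep. Prog. Phys.* 75, 126001 (2012).

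[TNC18] E. Tjhung, C. Nardini and M. E. Cates. Cluster phases and bubbly phase separation in active fluids: reversal of the Ostwald process. *Phys. Rev. X* 8, 031080 (2018).
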